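\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal A}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Critical groups for $\PSp_4(q)$]{On Problem 18.62 of the Kourovka Notebook:\\ classification and growth of the critical groups for $\PSp_4(q)$}
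\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nnuga Mongo recently showed that the number $c(q)$ of finite groups
critical with respect to the spectrum of $\PSp_4(q)$ is unbounded,
answering Problem 18.62(a) of the Kourovka Notebook. We go further in
three ways. First, we list all the critical groups for every $q=p^n$
with $p\ge5$, which solves Problem 18.62(b) for these simple groups.
Second, we show that $c(q)\le(q-1)/2$ in that range and find the exact
maximal order of growth of $c(p^n)$ for each fixed $p\ge5$. Third, we
characterize the critical groups in characteristic two and use Frattini
extensions to prove that $c(q)\ge q^{2n-8}$ when $q=2^n$ and $n\ge4$ is
a power of two. Thus no polynomial in the order of a simple group bounds
the number of its critical groups. In characteristic three we prove only
that $c(3^n)$ is unbounded.
\end{abstract}
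\maketitle

\section{Statements, notation, and reach of the results}
All groups are finite. We write $\omega(X)$ for the spectrum of $X$,
that is, its set of element orders. Following Mazurov and Shi
\cite{MS}, call $X$ \emph{$\omega$-critical} if $\omega(X)=\omega$ and
every proper section of $X$ has a smaller spectrum. Problem 18.62 of
\cite{Notebook} asks (a) whether the number of $\omega(L)$-critical
groups is bounded as $L$ runs over the simple groups, and (b) for a list
of these groups. For most $L$ the only critical group is $L$ itself
\cite{GSV}; the groups $\PSp_4(q)$ are one of the few exceptional series.

Mazurov \cite{Mazurov} determined which groups $\PSp_4(q)$ are
recognizable by spectrum, and Lytkin \cite{Lytkin} studied the structure
of the groups isospectral to them, including the critical ones.
Grechkoseeva and Rodionov \cite{GR} later showed that for $p\ge5$ the
almost simple quotient of such a group cannot be $\PSL_2(q^2)$ itself.
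Nnuga Mongo \cite[Theorem 1.1]{NM} answered (a) negatively: for each $N$
he constructed $N$ critical groups for $\PSp_4(p)$, with $p$ a prime in
a suitable progression. He did not address (b).

Throughout, $q=p^n>3$ with $p$ prime, and
\begin{gather*}
 m=2n,\qquad Q=q^2,\qquad F=\F_Q,\qquad d=\gcd(2,q-1),\\
 L=\PSp_4(q),\qquad S=\PSL_2(F),\qquad H=S\rtimes\langle\tau\rangle,
\end{gather*}
where $\tau$ is induced by $x\mapsto x^q$. We put $\omega=\omega(L)$,
say \emph{critical} for $\omega$-critical, and let $c(q)$ be the number
of isomorphism types of critical groups.

Let $U$ be the natural $F\SL_2(F)$-module and $U_i$ its twist by
$x\mapsto x^{p^i}$. By Steinberg's theorem, the simple $FS$-modules are
the pairwise nonisomorphic, absolutely simple modules
\[
 W(a)=\bigotimes_{i=0}^{m-1}\Sym^{a_i}(U_i),\qquad
 a=(a_0,\dots,a_{m-1}),\quad 0\le a_i<p,
\]
with $|a|=\sum a_i$ divisible by $d$. Galois conjugation shifts $a$
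cyclically, so the simple $\F_pS$-modules correspond to the tuples up
to cyclic shift. The set of \emph{weights} of $a$ is
\[
 \Lambda(a)=\Bigl\{\sum_{i=0}^{m-1}c_ip^i:\ |c_i|\le a_i,\
 c_i\equiv a_i \pmod 2\Bigr\}.
\]
An integer $u$ is \emph{good} if $\gcd(u,Q+1)=d$ and $\gcd(u,Q-1)/d$
divides $q-1$ or $q+1$. We call $a$, and the corresponding simple
modules,
\begin{itemize}
\item \emph{admissible} if all weights are good and, in case $p\ge5$,
also $|a|\le p-3$;
\item \emph{active} if some weight is divisible by $q+1$.
\end{itemize}
By Lemma~\ref{lem:weights}, both properties are invariant under cyclic
shifts.

For $p\ge5$, let $\cA(q)$ be the set of admissible tuples such that
\begin{equation}\label{eq:shape}
 \begin{gathered}
 a_0=1,\qquad a_n\text{ is odd},\qquad\text{all other }a_i\text{ are even},\\
 a_ia_{i+n}=0\quad(0<i<n).
 \end{gathered}
\end{equation}
It always contains the tuple $a^\circ$ with $a_0=a_n=1$ and all other
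entries zero. For $a\in\cA(q)$ with $a\ne a^\circ$, let $V_a$ be $W(a)$
viewed over $\F_p$, with $\tau$ raising coordinates in the monomial
basis to the power $q$. Let $V_{a^\circ}$ be the space of Hermitian
$2\times2$ matrices over $F$, on which $g\in\SL_2(F)$ acts by
$X\mapsto gXg^*$ and $\tau$ acts entrywise.

\begin{theorem}[18.62(b), $p\ge5$]\label{thm:odd}
If $p\ge5$, the critical groups are exactly $L$ and the groups
$G_a=V_a\rtimes H$ with $a\in\cA(q)$. For distinct $a,a'\in\cA(q)$ we
have $G_a\cong G_{a'}$ if and only if $a'$ is the cyclic shift of $a$ by
$n$.
\end{theorem}

\begin{theorem}[18.62(b), $p=2$]\label{thm:even}
If $p=2$, a group $G$ is critical if and only if either $G\cong H$, or
$G/K\cong S$ for an elementary abelian normal $2$-subgroup $K$ with the
following properties.
\begin{enumerate}
\item All composition factors of the module $K$ are admissible, the
socle $V$ of $K$ is simple and active, and $K/V$ has no active
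composition factor.
\item Either $G=V\rtimes S$ or $K\le\Phi(G)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[18.62(a), quantitative form]\label{thm:count}
\leavevmode
\begin{enumerate}
\item If $p\ge5$, then $2\le c(q)\le(q-1)/2$. Moreover $c(p)=(b+3)/2$,
where $b\le p-4$ is the largest odd number such that $1+ps$ is good for
all odd $s$ with $|s|\le b$. In particular, $c(p)=2$ if
$p\equiv\pm2\pmod5$, and $c(p)=(p-1)/2$ if $(p+1)/2$ and $(p^2+1)/2$ are
prime.
\item We have $c(5^n)=2$ for all $n$. For $p\ge7$ and $t=(p-5)/2$,
\[
 \limsup_{n\to\infty}\frac{c(p^n)}{n^t}=\frac{2^{t-1}}{t!}.
\]
\item We have $c(3^n)\ge(2-o(1))n$ as $n$ runs over the powers of two.
\item If $q=2^n$ and $n\ge4$ is a power of two, then $c(q)\ge q^{2n-8}$.
\end{enumerate}
\end{theorem}

So the answer to 18.62(a) remains negative for $\PSp_4(p^n)$ in every
fixed characteristic $p\ne5$, and it is positive for $p=5$. Since
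$|L|<q^{10}$, part (d) excludes every bound that is polynomial in $|L|$.

The groups constructed in \cite{NM} are among the $G_a$ with $n=1$ and
$a=(1,b)$, $b\ge3$. The isospectrality argument in
Proposition~\ref{prop:Ga} follows that paper, and the group
$G_{a^\circ}$ goes back to Mazurov's examples. We do not classify the
critical groups when $p=3$.

\section{Reduction to modules for \texorpdfstring{$\PSL_2(q^2)$}{PSL2(q2)}}
\subsection{Quoted results}
We rely on two published facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The set $\omega$ consists of the divisors of $(Q\pm1)/d$ and
$p(q\pm1)$, together with $p^2$ when $p\le3$ \cite{Mazurov}.
\item If $\omega(G)=\omega$ and $K$ is the solvable radical of $G$, then
$K$ is nilpotent and $G/K$ is almost simple with socle $L$ or $S$. See
\cite{Mazurov,Lytkin}, and also \cite{GR} and \cite[Section 3]{Survey}.
\end{enumerate}
By (F1), the primes dividing $(Q+1)/d$ are \emph{isolated}: no number in
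$\omega$ is divisible both by one of them and by a prime outside this
set.

We also use the following computation. Let $W$ be an elementary abelian
normal $r$-subgroup of some group, and let $x$ and $Wx$ both have order
$k$. The elements of the coset $Wx$ have order $k$ or $rk$, and
\begin{equation}\label{eq:norm}
 rk\text{ occurs}\iff 1+x+\dots+x^{k-1}\ne0\text{ on }W.
\end{equation}
If $r\nmid k$, the right side says that $C_W(x)\ne0$. If $k=r$, it says
that $(x-1)^{r-1}W\ne0$.

\subsection{Weights and element orders}
\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item All weights of $a$ are good if and only if $p|x|\in\omega$ for
every $p'$-element $x\in S$ that fixes a nonzero vector of $W(a)$.
\item If $k>1$ divides $(Q-1)/d$, an element of order $k$ in $S$ fixes a
nonzero vector of $W(a)$ if and only if some weight is divisible by $dk$.
\item If $p$ is odd and $z\in S$ has order $p$, then
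$(z-1)^{p-1}W(a)=0$ if and only if $|a|\le p-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
A semisimple matrix with eigenvalues $\lambda^{\pm1}$ acts on $W(a)$
with eigenvalues $\lambda^u$, $u\in\Lambda(a)$. In a maximal torus of
order $Q\mp1$, the equation $\lambda^u=1$ defines a cyclic subgroup
whose image in $S$ has order $\gcd(u,Q\mp1)/d$. Together with (F1), this
gives (a) and (b).

For (c), conjugate by $\PGL_2(F)$ so that
$z=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. On the
monomial basis, $z-1$ raises $\sum c_i$ by at least two, so
$(z-1)^{|a|+1}=0$. If $|a|>p-3$, then $|a|\ge p-1$ by parity. Frobenius
twists do not affect $z$, so multiplication maps $W(a)$ onto
$\Sym^{|a|}(U)$ as a $\langle z\rangle$-module. The latter is the space
of polynomials of degree at most $|a|$ in one variable $y$, with $z$
acting by $y\mapsto y+1$. There $(z-1)^{p-1}y^{p-1}=(p-1)!\ne0$.
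\end{proof}

Fix a generator $\xi$ of $F^\times$.

\begin{lemma}\label{lem:coset}
Every element of $S\tau$ has order dividing $2p$, $2(q-1)/d$ or
$2(q+1)/d$. There are $t_\pm\in S\tau$ whose squares have order
$(q\pm1)/d$. If $p$ is odd, the coset $(\PGL_2(F)\setminus S)\tau$
contains elements of both orders $2(q\pm1)$.
\end{lemma}
\begin{proof}
For $g\in\SL_2(F)$ the square of $g\tau$ is $gg^{(q)}$. Its trace equals
that of $g^{(q)}g$, and therefore lies in $\F_q$. So its image in $S$
has order dividing $p$, $(q-1)/d$ or $(q+1)/d$. Next, put
$g_-=\diag(x,1)$ and
$g_+=\left(\begin{smallmatrix}0&x\\1&0\end{smallmatrix}\right)$. Then
\[
 (g_-\tau)^2=\diag(x^{q+1},1),\qquad (g_+\tau)^2=\diag(x,x^q).
\]
The choice $x=\xi^d$ gives $t_\pm$, and $x=\xi$ gives the last claim.
\end{proof}

\subsection{The radical and the outer automorphisms}
Restrictions of the following kind go back to \cite{Mazurov,Lytkin}. We
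prove the form that we need.

\begin{lemma}\label{lem:reduction}
Suppose that $\omega(G)=\omega$, that $K$ is the solvable radical of
$G$, and that $G/K$ has socle $G_0/K=S$. Then $K$ is a $p$-group, and all
chief factors of $G_0$ in $K$ are admissible. The group $G/G_0$ is a
cyclic $2$-group, and if it is nontrivial, then $G/K$ contains $H$.
\end{lemma}
\begin{proof}
Suppose that a prime $r\ne p$ divides $|K|$. As $K$ is nilpotent, some
quotient of $G_0$ is an extension of a simple $\F_rS$-module $W$ by $S$.
If $W$ is trivial, an element of order $r$ commutes with elements of
order $p$ and with elements of isolated prime order, which is
impossible. Otherwise $W$ is faithful. A Borel subgroup of $S$ is a
Frobenius group with kernel of order $Q$ and cyclic complement $T$ of
order $k=(Q-1)/d$. So over a splitting field $W$ contains the regular
$T$-module. A preimage of a generator of $T$ has order $k$ or $rk$, and
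\eqref{eq:norm} gives $rk\in\omega$ in either case. But $rk$ is prime to
$p$ and exceeds $(Q+1)/d$. Hence $K$ is a $p$-group.

The weights of every chief factor are good by \eqref{eq:norm} and
Lemma~\ref{lem:weights}(a). If $p\ge5$, then $p^2\notin\omega$, so an
element of order $p$ in $S$ lifts to an element of order $p$. Now
\eqref{eq:norm} and Lemma~\ref{lem:weights}(c) give $|a|\le p-3$.

Recall that $\Out(S)\cong C_d\times C_m$. If an odd prime $r$ divides
$|G/G_0|$, then $G/K$ contains a field automorphism of order $r$. It
centralizes $\PSL_2(Q^{1/r})$, whose order is divisible by $p$ and by the
divisor $(Q^{1/r}+1)/d>1$ of $(Q+1)/d$. This again contradicts
isolation, so $G/G_0$ is a $2$-group.

It remains to show, for odd $p$, that the only possible involution in
$G/G_0$ is the class of $\tau$. The group $\PGL_2(F)$ has elements of
order $Q-1\notin\omega$. By Lemma~\ref{lem:coset}, the third involution
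of $\Out(S)$ yields the order $2(q-\varepsilon)$, where
$q\equiv\varepsilon=\pm1\pmod4$. This number is not in $\omega$, because
its $2$-part exceeds that of $(Q-1)/2$.
\end{proof}

\section{Critical groups in characteristic at least five}
In this section $p\ge5$.

\subsection{Active modules and splitting}
\begin{lemma}\label{lem:shape}
An admissible tuple is active if and only if it has a cyclic shift in
$\cA(q)$. An element of order $q+1$ in $S$ fixes no nonzero vector of an
admissible module.
\end{lemma}
\begin{proof}
A tuple satisfying \eqref{eq:shape} has the weights $q\pm1$, so it is
active. Conversely, let $a$ be admissible and let $u=\sum c_ip^i$ be a
weight divisible by $q+1$. Then $q+1$ divides
$\sum_{i<n}(c_i-c_{i+n})p^i$. The coefficients of this sum have absolute
value at most $p-3$, so the sum is zero, and hence so is each
coefficient. Thus
\begin{equation}\label{eq:digits}
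 c_i=c_{i+n},\qquad a_i\equiv a_{i+n}\pmod2\qquad(0\le i<n).
\end{equation}
Put $b_i=\min(a_i,a_{i+n})$ for $i<n$, and $k=\sum b_i$. Let $s$ be a sum
of $k$ terms $\pm p^i$, in which $p^i$ occurs $b_i$ times with arbitrary
signs. Then both $(q+1)s$ and $(q-1)s$ are weights of $a$. Since $0$ is
not good, $k\ne0$.

Suppose that $k\ge2$. Then $|a|\ge4$, so $p\ge7$. We can choose the
signs so that $3\mid s$, and choose $\varepsilon=\pm1$ with
$3\mid q-\varepsilon$. Goodness of $(q+\varepsilon)s$ forces
$3(q+\varepsilon)/2$ to divide $q+\varepsilon$ or $q-\varepsilon$. Both
are impossible, because $(q+\varepsilon)/2\ge3$ and $\gcd(q-1,q+1)=2$.
Hence $k=1$, and a cyclic shift of $a$ satisfies \eqref{eq:shape}.

Finally, a module in which an element of order $q+1$ fixes a nonzero
vector has a weight divisible by $2(q+1)$. It is therefore active, and
we may assume \eqref{eq:shape}. But then \eqref{eq:digits} shows that
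the only weights divisible by $q+1$ are $\pm(q+1)$.
\end{proof}

The next proof uses the standard comparison of torus weights, as in
\cite{CPS}.

\begin{lemma}\label{lem:H2}
If $a$ is admissible, then $H^2(S,W(a))=0$.
\end{lemma}
\begin{proof}
Let $P\rtimes T$ be a Borel subgroup of $S$. Restriction embeds
$H^2(S,W(a))$ in $H^2(P,W(a))^T$. The module $W(a)$ has a $PT$-filtration
whose factors are the characters $\lambda\mapsto\lambda^u$,
$u\in\Lambda(a)$. Since $P$ is elementary abelian and $p$ is odd,
$H^2(P,F)\cong H^1(P,F)\oplus\bigwedge^2H^1(P,F)$ as a $T$-module. The
characters of $T$ on $H^1(P,F)$ are $\lambda^{-2p^i}$, $0\le i<m$. So
nonvanishing requires a weight with
\[
 \sum c_ip^i\equiv\sum f_ip^i\pmod{Q-1},
\]
where one or two of the $f_i$ equal $2$ and the others are zero. Here
$|c_i-f_i|\le p-1$. Equality cannot hold for all $i$, as $m\ge2$ and
$|a|\le p-3$. Thus $\sum(c_i-f_i)p^i$ has absolute value less than
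$Q-1$. It is therefore zero, and $c_i=f_i$ for all $i$. Then all $a_i$
are even and $0$ is a weight, a contradiction.
\end{proof}

\subsection{The groups \texorpdfstring{$G_a$}{Ga}}
\begin{proposition}\label{prop:Ga}
Let $a\in\cA(q)$.
\begin{enumerate}
\item The module $V_a$ is simple over $\F_pS$. If $V$ is a simple
$\F_pH$-module whose restriction to $S$ contains that of $V_a$, then
$V\rtimes H\cong G_a$.
\item We have $\omega(G_a)=\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By \eqref{eq:shape}, a tuple $a\ne a^\circ$ has $m$ distinct cyclic
shifts, while $a^\circ$ has $n$. In both cases $V_a\otimes_{\F_p}F$ is
the sum of the distinct conjugates of $W(a)$, each taken once. So $V_a$
is simple over $S$. Let $\sgn$ be the nontrivial character of $H/S$. The
module induced from $V_a|_S$ is $V_a\oplus(V_a\otimes\sgn)$, so $V$ is
isomorphic to one of these two summands.

Choose $\iota\in F^\times$ with $\iota^q=-\iota$. For $a\ne a^\circ$,
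multiplication by $\iota$ is an isomorphism $V_a\to V_a\otimes\sgn$. For
$a=a^\circ$, put $e=\diag(\xi,1)$ and $\theta(X)=eXe^*$. Then $\theta$
normalizes the image of $S$, and
\[
 \theta\tau\theta^{-1}(X)=fX^{(q)}f^*,\qquad
 f=\diag(\xi^{1-q},1)=y\diag(y,y^{-1}),
\]
where $y=\xi^{(1-q)/2}$. As $y^{q+1}=-1$, the map $\theta$ conjugates
the linear group $\langle S,\tau\rangle$ to $\langle S,-\tau\rangle$.
The two semidirect products are thus isomorphic.

(b) We have $\omega(H)\subseteq\omega$ by Lemma~\ref{lem:coset}. By
\eqref{eq:norm} and Lemma~\ref{lem:weights}, all elements of $G_a$ above
$S$ have orders in $\omega$. A $p'$-element of $S\tau$ has order dividing
$q-1$ or $q+1$, so the orders above it are in $\omega$ too. Any other
element $h\in S\tau$ has order $2p$, and
\[
 1+h+\dots+h^{2p-1}=(1+h)(h^2-1)^{p-1}=0\quad\text{on }V_a.
\]
Hence $\omega(G_a)\subseteq\omega$.

The orders $(Q\pm1)/2$ occur in $S$. Since $q\pm1\in\Lambda(a)$, the
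element $t_\pm^2$ has a nonzero fixed subspace in $W(a)$. On this
subspace $t_\pm$ is a semilinear involution, so it fixes a nonzero
vector. If $a\ne a^\circ$, this gives $p(q\pm1)\in\omega(G_a)$. If
$a=a^\circ$, identify $W(a)$ with the space of all $2\times2$ matrices.
It is the sum of $V_a$ and $\iota V_a\cong V_a\otimes\sgn$. One of the
summands contains a nonzero fixed vector, and by (a) both summands give
the group $G_a$.
\end{proof}

\subsection{Criticality}
\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $G$ be critical. If $L$ is a section of $G$, then $G\cong L$.
Otherwise, by (F2), Lemma~\ref{lem:reduction} applies, and we use its
notation. Choose commuting elements $g,h\in G$ of orders $p$ and $q+1$.
Then $g\in G_0$. Also $h^2\in G_0$. This is clear if $|G:G_0|\le2$; if
not, then $4\mid m$, so $q\equiv1\pmod4$ and $h^2$ has odd order.

No nontrivial $p'$-element of $S$ commutes with an element of order $p$.
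Hence $g\in K$, and $h$ has a nontrivial fixed point in $K$. If $G=G_0$,
then $h$ fixes a nonzero vector in a chief factor, contrary to
Lemma~\ref{lem:shape}. (This is the result of \cite{GR}.) So $G/K$
contains $H$; let $G_1$ be the preimage of $H$. Since $h^2$ has order
$(q+1)/2$, some chief factor $V$ of $G_1$ in $K$ has an active
$S$-constituent.

As $|H:S|$ is prime to $p$, Lemma~\ref{lem:H2} shows that $H^2(H,W)=0$
for every chief factor $W$ of $G_1$ in $K$. By induction along a chief
series, $G_1$ splits over $K$. So $V\rtimes H$ is a section of $G$. By
Lemma~\ref{lem:shape} and Proposition~\ref{prop:Ga}, this section is
some $G_a$ and has spectrum $\omega$. Therefore $G\cong G_a$.

Conversely, let $X/Y$ be a section of $G_a$ with spectrum $\omega$. By
(F2), the image of $X$ in $H$ contains $S$. Neither $V_a\rtimes S$ nor
$H$ has elements of order $p(q+1)$, by Lemmas~\ref{lem:shape}
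and~\ref{lem:coset}. So $X$ maps onto $H$ and meets $V_a$ nontrivially,
which gives $X=G_a$. As $V_a$ is the only minimal normal subgroup of
$G_a$, we also get $Y=1$. Thus $G_a$ is critical. So is $L$: otherwise
some $G_a$ would be a section of $L$, whereas $|G_a|_p\ge q^6$ and
$|L|_p=q^4$.

An isomorphism $G_a\to G_{a'}$ maps $V_a=O_p(G_a)$ to $V_{a'}$ and
induces an automorphism of $S$. Automorphisms of $S$ act on tuples by
cyclic shifts, so $a'$ is a shift of $a$. By \eqref{eq:shape}, the shift
is by $0$ or $n$. The converse follows from
Proposition~\ref{prop:Ga}(a).
\end{proof}

\section{Counting in odd characteristic}
\subsection{The arithmetic choice of field}
\begin{lemma}\label{lem:sieve}
Fix an odd prime $p$ and let $n\ge4$ be a power of two. Let $R$ be the
set of odd prime divisors of $(q+1)(Q+1)$.
\begin{enumerate}
\item An even integer with no divisor in $R$ is good.
\item Every $r\in R$ exceeds $2n$, and $|R|=O(n/\log n)$.
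\item Given $v\in\Z$ and a sign, at most $|R|$ indices $j\in[0,m)$ make
$v\pm2p^j$ divisible by a prime in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $q\equiv1\pmod4$, the numbers $(q+1)/2$ and $(Q+1)/2$ are odd. An
integer $u$ as in (a) thus satisfies $\gcd(u,Q+1)=2$ and
$\gcd(u,Q-1)\mid2(q-1)$. The order of $p$ modulo $r\in R$ is $2n$ or
$4n$. This gives $r>2n$, hence (b). It also shows that the powers $p^j$,
$0\le j<m$, are distinct modulo $r$, which gives (c).
\end{proof}

\subsection{The estimates}
Let $e_0,\dots,e_{m-1}$ denote the unit tuples.

\begin{proof}[Proof of Theorem~\ref{thm:count}(a)--(c)]
(a) In \eqref{eq:shape} there are at most $(p-3)/2$ choices for $a_n$
and at most $p-4$ choices for each pair $(a_i,a_{i+n})$, $0<i<n$. So
\[
 2\le c(q)\le1+\tfrac12(p-3)(p-4)^{n-1}\le\tfrac12(q-1).
\]
For $n=1$, the set $\cA(p)$ consists of $(1,1),(1,3),\dots,(1,b)$, which
gives the formula for $c(p)$. If $p\equiv\pm2\pmod5$, then $5$ divides
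$p^2+1$ and one of $1\pm3p$, so $b=1$.

Suppose that $\ell=(p+1)/2$ and $(p^2+1)/2$ are prime. Let $u=1+ps$ with
$s$ odd and $|s|\le p-4$. As $u$ is even and $0<|u|<p^2+1$, we have
$\gcd(u,p^2+1)=2$. If $\ell\mid u$, then $s\equiv1\pmod{p+1}$, so
$u=p+1$, which is good. Otherwise $\gcd(u,p^2-1)$ divides $2(p-1)$.
Hence $b=p-4$.

(b) Every member of $\cA(q)$ has the form
$a^\circ+2(e_{j_1}+\dots+e_{j_k})$ with $k\le t=(p-5)/2$. For $p=5$ this
leaves only $a^\circ$. Let $t\ge1$. Apart from $O(n^{t-1})$ tuples, we
have $k=t$ and the $j_i$ are distinct and nonzero modulo $n$. There are
at most $(2n)^t/t!$ such tuples, and the shift by $n$ groups them in
pairs. This gives the upper bound.

Now let $n$ be a large power of two, and choose $j_1,\dots,j_t$
independently and uniformly in $[0,m)$. With probability $1-O(1/n)$ they
are distinct and nonzero modulo $n$. The weights of the resulting tuple
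are
\[
 \pm1\pm q+2\sum_{i=1}^t\varepsilon_ip^{j_i},\qquad
 \varepsilon_i\in\{0,\pm1\}.
\]
Those with all $\varepsilon_i=0$ are good. For any other choice of
coefficients, pick $i$ with $\varepsilon_i\ne0$ and fix all indices
except $j_i$. By Lemma~\ref{lem:sieve}, the weight fails to be good with
probability at most $|R|/m=O(1/\log n)$. There are at most $4\cdot3^t$
choices of coefficients, so the tuple lies in $\cA(q)$ with probability
$1-o(1)$. Hence $c(q)\ge(1-o(1))(2n)^t/(2\cdot t!)$.

(c) Let $p=3$, let $n\ge4$ be a power of two, and put
$a=e_0+e_1+2e_n+2e_j$ with $j\notin\{0,1,n\}$. The weights are
$s+2\varepsilon q+2\varepsilon'3^j$, where $s\in\{\pm2,\pm4\}$ and
$\varepsilon,\varepsilon'\in\{0,\pm1\}$.

Suppose that a weight with $\varepsilon'=0$ is divisible by $r\in R$.
Since $r>8$, we have $\varepsilon\ne0$. If $r\mid Q+1$, then $r$ divides
$s^2+4\in\{8,20\}$, which is impossible. So $r\mid q+1$ and
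$r\mid s-2\varepsilon$. The weight is then $\pm2(q+1)$, which is good.
By Lemma~\ref{lem:sieve}, $a$ is therefore admissible for $(2-o(1))n$
values of $j$.

For such $j$, let $V$ be the corresponding simple $\F_3S$-module. The
numbers $2(q\pm1)$ are weights, and $|a|\ge2$. So \eqref{eq:norm} and
Lemma~\ref{lem:weights} give $\omega(V\rtimes S)=\omega$. By (F2), a
section with this spectrum involves $S$. It is thus $V\rtimes S$ or $S$,
and so $V\rtimes S$ is critical. Distinct values of $j$ give tuples that
are not shifts of one another, hence nonisomorphic groups.
\end{proof}

\section{Critical groups in characteristic two}
In this section $p=2$. We identify a tuple $a$ with its support
$I\subseteq\Z/m$ and write $U_I=\bigotimes_{i\in I}U_i$ for $W(a)$.

\subsection{The radical and the active modules}
\begin{lemma}\label{lem:abelian}
Let $G/K=S$, where $K$ is a $2$-group all of whose $G$-chief factors are
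admissible. If $8\notin\omega(G)$, then $K$ is elementary abelian.
\end{lemma}
\begin{proof}
Suppose not. After passing to a quotient, we may assume that $V=\Phi(K)$
is a minimal normal subgroup of $G$, and so is central in $K$. Put
$W=K/V$. Squaring induces an $S$-equivariant quadratic map $f:W\to V$,
whose polar form $\beta$ is the commutator map.

Choose involutions $t,t'\in S$ such that $tt'$ has order $Q+1$. By
admissibility, $tt'$ fixes no nonzero vector of $V$ or $W$. The fixed
space of an involution has at least half the dimension of $W$.
Consequently
\[
 W=C_W(t)\oplus C_W(t'),\qquad C_W(t)=(1+t)W.
\]
Let $x\in G$ be a preimage of $t$. The image $w_0$ of $x^2$ in $W$ is
fixed by $t$. The squares of the elements of $Kx$ therefore map onto
$w_0+(1+t)W=C_W(t)$. These squares have order at most two, so $f$
vanishes on $C_W(t)$, and $\beta$ vanishes on $C_W(t)\times C_W(t)$. For
$w\in C_W(t)$ and any $w'\in W$ we get
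\[
 (1+t)\beta(w,w')=\beta(w,(1+t)w')=0.
\]
The same holds for $t'$. Thus, for $w\in C_W(t)$ and $w'\in C_W(t')$,
\[
 f(w+w')=\beta(w,w')\in C_V(t)\cap C_V(t')=0.
\]
So $K$ has exponent two, a contradiction.
\end{proof}

\begin{lemma}\label{lem:minus}
An active tuple also has a weight divisible by $q-1$.
\end{lemma}
\begin{proof}
Put $k_i=a_i+a_{i+n}$ for $0\le i<n$. By Lemma~\ref{lem:weights}(b), we
are free to shift $a$.

If some $k_i=0$, assume that $k_{n-1}=0$. A weight is then $s+qs'$, with
$s$ and $s'$ coming from the two halves of $a$ and $|s|,|s'|<q/2$.
Divisibility by $q+1$ forces $s=s'$, and then $-s+qs'=(q-1)s$ is a
weight.

If all $k_i=1$, every weight is congruent modulo $q+1$ to an odd number
of absolute value less than $q$. So $a$ is not active.

In the remaining case all $k_i\ge1$, and we may assume that $k_0=2$.
Modulo $q-1$, the weights represent all sums $\sum_{i<n}\gamma_i2^i$
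with $\gamma_i=\pm1$ for $k_i=1$ and $\gamma_i\in\{0,\pm2\}$ for
$k_i=2$. Cut $[0,n)$ into intervals $[j,l]$ with $k_j=2$ and
$k_{j+1}=\dots=k_l=1$. Each interval can be made to contribute zero: take
$\gamma_j=0$ if $l=j$, and otherwise use
$2\cdot2^j+\sum_{j<i<l}2^i-2^l=0$.
\end{proof}

\subsection{Criticality}
\begin{proof}[Proof of Theorem~\ref{thm:even}]
If $x\in F\setminus\F_q$, then
$\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\tau$ has
order four. With Lemma~\ref{lem:coset}, this gives $\omega(H)=\omega$.
By (F2), $H$ is critical. Since $H$ embeds in $L$ as the field extension
subgroup, no critical group involves $L$. By Lemmas~\ref{lem:reduction}
and~\ref{lem:abelian}, any other critical group $G$ is an extension of
an $\F_2S$-module $K$ by $S$, and all composition factors of $K$ are
admissible.

For any extension of this kind, \eqref{eq:norm} gives
$\omega(G)\subseteq\omega$. If $K\ne0$, involutions act nontrivially on
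$K$, so $4\in\omega(G)$. By Lemmas~\ref{lem:weights}(b)
and~\ref{lem:minus},
\begin{equation}\label{eq:criterion}
 \omega(G)=\omega\iff K\text{ has an active composition factor}.
\end{equation}

Let $G$ be critical and let $V$ be a simple submodule of $K$. By
\eqref{eq:criterion}, $K/V$ has no active factor, and so $V$ is active.
A second simple submodule would be active for the same reason and would
embed in $K/V$. This proves (a). Let $X$ be a minimal supplement to $K$
in $G$. Then $X\cap K$ is a submodule contained in $\Phi(X)$. If it is
zero, then $VX\cong V\rtimes S$ has spectrum $\omega$ and equals $G$.
Otherwise it contains $V$, so $\omega(X)=\omega$ and $X=G$. This proves
(b).

Conversely, assume (a) and (b), so that $\omega(G)=\omega$. Let $X/Y$ be
a section with spectrum $\omega$. By (F2), $XK=G$ and $Y\le K$. Since
$\omega(S)\ne\omega$, condition (b) gives $X=G$. If $Y\ne1$, then
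$Y\ge V$, contrary to (a) and \eqref{eq:criterion}.
\end{proof}

\subsection{A module with large second cohomology}
From now on $n\ge4$ is a power of two. Put
\[
 J=\{j\in\Z/m:\ j\not\equiv0,\pm1\pmod n\},\qquad |J|=m-6.
\]

\begin{lemma}\label{lem:sets}
The set $\{0,n\}$ is admissible and active. For $j\in J$, the sets
$\{0\}$, $\{n\}$, $\{0,j\}$, $\{n,j\}$ and $\{0,n,j\}$ are admissible and
not active.
\end{lemma}
\begin{proof}
The weights of $\{0,n\}$ are $\pm q\pm1$. For the other sets it suffices
to show that no weight is divisible by a prime $r\mid(q+1)(Q+1)$. The
order of $2$ modulo $r$ is $2n$ if $r\mid q+1$, and $4n$ otherwise. So
$r\mid2^i\pm2^j$ implies $i\equiv j\pmod n$. This settles all the sets
except $\{0,n,j\}$.

Suppose that $2^j\equiv\pm1\pm q\pmod r$. If $r\mid q+1$, then
$2^j\equiv\pm2$, so $j\equiv1\pmod n$. If $r\mid Q+1$, taking fourth
powers gives $2^{4j}\equiv-4\equiv2^{2n+2}$. Then
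$4j\equiv2n+2\pmod{4n}$, which is impossible for even $n$.
\end{proof}

We use some familiar extensions of $FS$-modules; see Alperin
\cite{Alperin}. Let $A_j$ be the space of symmetric tensors in
$U_{j-1}\otimes U_{j-1}$, and let $B_j=\Sym^2(U_{j-1})\cong A_j^*$.
There are exact sequences
\[
 0\to F\to A_j\to U_j\to0,\qquad 0\to U_j\to B_j\to F\to0.
\]
If $j-1,j\notin I$, both sequences are nonsplit after tensoring with
$U_I$. For the first sequence this holds because
\[
 \Hom_S(U_I\otimes U_j,\,U_I\otimes U_{j-1}\otimes U_{j-1})
 \cong\Hom_S(U_{I\cup\{j-1,j\}},U_{I\cup\{j-1\}})=0,
\]
and the second is its dual. In particular $H^1(S,U_j)\ne0$.

\begin{lemma}\label{lem:H1}
If $2\le j\le m-2$, then $H^1(S,B_0\otimes U_j)=0$.
\end{lemma}
\begin{proof}
It suffices to prove this for the upper triangular subgroup
$D=P\rtimes T$, which has odd index. Let $F_u$ be the $D$-module given
by the character $\lambda\mapsto\lambda^u$. The group
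$H^1(D,F_u)=\Hom(P,F_u)^T$ vanishes unless $u$ is congruent to a power
of two modulo $Q-1$. The composition factors of $B_0\otimes U_j$ over $D$
have the six exponents $\pm2^j+\varepsilon$, $\varepsilon\in\{0,\pm1\}$.
Modulo $Q-1$, the five exponents other than $2^j$ have respectively
$2$, $j$, $m-j$, $m-1$ and $m-2$ ones in their binary expansions. So
none of them is a power of two.

Let $x,y$ be the standard basis of $U_{m-1}$, with $x$ fixed by $P$, and
let $0\ne x_j\in U_j$ be fixed by $P$. The vectors $x^2\otimes x_j$ and
$xy\otimes x_j$ span a $D$-submodule $Y$, with
\[
 0\to F_{2^j+1}\to Y\to F_{2^j}\to0.
\]
By the first paragraph, $H^1(D,Y)$ maps onto $H^1(D,B_0\otimes U_j)$ and
embeds in the kernel of the connecting map
$H^1(D,F_{2^j})\to H^2(D,F_{2^j+1})$. After restriction to $P$, this map
is the product with the class of $Y$ in $H^1(P,F)$. That class is
nonzero, because $P$ moves $xy$. As $H^*(P,F)$ is a polynomial ring and
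restriction to $P$ is injective, the connecting map is injective.
\end{proof}

\begin{proposition}\label{prop:M}
There is an $\F_2S$-module $M_0$ satisfying condition \textup{(a)} of
Theorem~\ref{thm:even} such that the socle of $M_0$ has endomorphism
field $\F_q$ and $|H^2(S,M_0)|\ge q^{m-6}$.
\end{proposition}
\begin{proof}
Identify the trivial submodules of all the $A_j$, $j\in J$. This gives a
module $A$ containing each $A_j$, with
\[
 0\to F\to A\to\bigoplus_{j\in J}U_j\to0.
\]
Let $N$ be the kernel of $B_0\otimes B_n\to F\otimes F=F$, and put
$M=N\otimes A$. The composition factors of $M$ are the modules $U_I$ for
the sets $I$ of Lemma~\ref{lem:sets}, each occurring once.

Every factor except $U_{\{0,n\}}$ is the top of a nonsplit subquotient
of length two. For $U_0$ and $U_n$ take $U_0\otimes B_n$ and
$B_0\otimes U_n$. For $U_{I\cup\{j\}}$ with
$\varnothing\ne I\subseteq\{0,n\}$ take $U_I\otimes A_j$. Since $M$ is
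multiplicity-free, none of these factors lies in its socle. So the socle
is $U_{\{0,n\}}$.

The group $S$ is perfect with trivial Schur multiplier, so
$H^1(S,F)=H^2(S,F)=0$. Hence
$H^1(S,A)\cong\bigoplus_{j\in J}H^1(S,U_j)$, which has dimension at least
$m-6$. Consider the exact sequence
\[
 H^1(S,B_0\otimes B_n\otimes A)\to H^1(S,A)\to H^2(S,M).
\]
Under the isomorphism just mentioned, the first map factors through
$\bigoplus_{j\in J}H^1(S,B_0\otimes U_j)$, which is zero by
Lemma~\ref{lem:H1}. Therefore $\dim_FH^2(S,M)\ge m-6$.

Raising coordinates to the power $q$ gives semilinear $S$-isomorphisms
$A_j\to A_{j+n}$ and $B_j\to B_{j+n}$. Since $J+n=J$, these maps and the
interchange of the two factors of $B_0\otimes B_n$ define a semilinear
involution of $M$ commuting with $S$. Its fixed space $M_0$ is an
$\F_q$-form of $M$, so $|H^2(S,M_0)|\ge q^{m-6}$.

Finally, $M_0\otimes_{\F_2}F$ is the sum of the first $n$ Frobenius
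twists of $M$. Its socle $\bigoplus_{i<n}U_{\{i,i+n\}}$ is a single
Galois orbit. So the socle of $M_0$ is simple over $\F_2S$, with
endomorphism field $\F_q$. Lemma~\ref{lem:sets} gives the rest of
condition (a).
\end{proof}

\subsection{Passing from cohomology classes to critical groups}
\begin{proof}[Proof of Theorem~\ref{thm:count}(d)]
For $0\ne\eta\in H^2(S,M_0)$, form the corresponding extension and let
$G_\eta$ be a minimal supplement to $M_0$ in it. The submodule
$K=G_\eta\cap M_0$ lies in $\Phi(G_\eta)$. It is nonzero because the
extension does not split, so it contains the socle $V$ of $M_0$. By
Theorem~\ref{thm:even}, $G_\eta$ is critical. Moreover, $\eta$ is the
image of the extension class of $G_\eta$ under the inclusion $K\to M_0$.

Thus $\eta$ is determined by three data: the abstract group $G=G_\eta$,
an isomorphism $G/O_2(G)\to S$, and a module embedding $O_2(G)\to M_0$.
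Up to conjugation in $G$, which does not change $\eta$, there are
$|\Out(S)|=m$ choices for the isomorphism. A homomorphism $K\to M_0$ that
vanishes on $V$ is zero, since $V$ is not a composition factor of $K/V$.
So an embedding is determined by its restriction to $V$, and there are at
most $q-1$ embeddings. As $m\le q$, we conclude that
\[
 c(q)\ge\frac{q^{m-6}-1}{m(q-1)}\ge\frac{q^{m-7}}{m}\ge q^{2n-8}.
 \qedhere
\]
\end{proof}

\section{Dependencies and open cases}
Apart from standard facts on $\SL_2$ and group cohomology, the proofs
use only (F1) and (F2). The classification of finite simple groups enters
through (F2). No step depends on a machine computation. No priority is
claimed for the necessary conditions in Lemmas~\ref{lem:reduction}
and~\ref{lem:abelian}, which may overlap with \cite{Mazurov,Lytkin}.

As a small example, take $q=11$. The numbers $1+11s$ with $s$ odd and
$|s|\le7$ are $-76,-54,-32,-10,12,34,56,78$, and all are good. So
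$c(11)=5$, and the bound $(q-1)/2$ is attained. It is also attained for
$q=5$ and $q=61$. We do not know whether it is attained infinitely often.

Two parts of the problem for $\PSp_4(q)$ remain open. In characteristic
two, the groups with $K\le\Phi(G)$ in Theorem~\ref{thm:even} are
quotients of Gasch\"utz's universal Frattini extension of $S$
\cite{Gaschutz}. The theorem says which quotients occur, but we have no
formula for their number and no upper bound matching
Theorem~\ref{thm:count}(d). In characteristic three, $c(3^n)=1$ for odd
$n>1$ by \cite{Mazurov}, and for even $n$ we have only the lower bound of
Theorem~\ref{thm:count}(c).

\section*{AI assistance disclosure}
This paper, including its proofs, was prepared by an AI language model.

\end{document}
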